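# FERROMAGNETIC ORDERING IN THE CONTINUOUS SPIN RANDOM FIELD MODEL: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

**Abstract:** We give a short, self-contained proof of Külske's theorem that the lattice $\phi^4$ model in a weak random field is ordered in $d\ge3$. The joint flip of spins and fields of Ding and Zhuang is applied directly to the continuous spins. The multiscale bound that it requires is obtained by sampling each contour along a shifted family of parallel lines. The infinite volume limit is controlled by exchanging two independent copies of the system on a cluster. No renormalization group, cluster expansion or correlation inequality is used.

## I. Introduction

Imry and Ma [IM] predicted that an Ising ferromagnet stays ordered in a weak random field exactly when $d\ge3$. Ordering was proved by Imbrie [Im] at zero temperature and by Bricmont and Kupiainen [BK] at low temperature. Aizenman and Wehr [AW] excluded it in $d=2$.

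Külske [Kü] extended the ordering result to real spins in a double-well potential. He maps the spins to Ising variables, represents the image measure as a contour model with positive weights by a series of expansions, and then invokes the renormalization group of [BK].

For Ising spins in a Gaussian field, Ding and Zhuang [DZ] have since replaced the renormalization group by a Peierls argument. Their argument rests on the coarse-graining estimate of Fisher, Fröhlich and Spencer [FFS]; see also [Ch]. It has been carried over to long-range interactions [ABM], to general models with compact spin space and bounded interactions [CZLZ], and to the Widom–Rowlinson model [JKK]. We know of no version for the unbounded spins of [Kü].

Here we prove the main theorem of [Kü] from first principles. We start from the idea of [DZ], but we quote neither the result of [DZ] nor that of [FFS].

We first fix the model. Let $\Lambda\subset\mathbb Z^d$ be a finite cube. A configuration $m\in\mathbb R^\Lambda$ is always extended by $m_x=m^*$ outside $\Lambda$. Its energy in a field $h$ is

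$$
E^h_\Lambda(m)=\frac q2\sum_{xy}(m_x-m_y)^2+\sum_{x\in\Lambda}\bigl(V(m_x)-h_xm_x\bigr),\qquad V(r)=\frac{(r^2-(m^*)^2)^2}{8(m^*)^2},
\tag{1.1}
$$

where $xy$ runs over the nearest neighbor bonds meeting $\Lambda$. The free energy and the Gibbs measure are

$$
F_\Lambda(h)=\log\int_{\mathbb R^\Lambda}e^{-E^h_\Lambda(m)}\,dm,\qquad \mu^h_\Lambda(dm)=e^{-E^h_\Lambda(m)-F_\Lambda(h)}\,dm .
\tag{1.2}
$$

The random fields $(\eta_x)_{x\in\mathbb Z^d}$ are i.i.d. and satisfy, for some $\sigma,\delta>0$:

(i) $\eta_x$ is symmetric;

(ii) $\mathbb P[\eta_x\ge t]\le e^{-t^2/2\sigma^2}$ for $t\ge0$;

(iii) $|\eta_x|\le\delta$.

**Theorem 1:** *Let $d\ge3$ and assume (i)–(iii) with $\delta\le1$. For each $\gamma>0$ there are $\delta_1,\tau_0>0$, depending only on $d$ and $\gamma$, with the following property. If $q(m^*)^2\ge\tau_0$ and $q(m^*)^{2/3}\le\delta_1$, then for every site $x_0$ and every increasing sequence of cubes $\Lambda_N\uparrow\mathbb Z^d$,*

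$$
\mathbb P\Bigl[\limsup_{N\uparrow\infty}\mu^\eta_{\Lambda_N}\bigl[m_{x_0}\le\tfrac{m^*}2\bigr]\ge\gamma\Bigr]\le e^{-\mathrm{const}/\sigma^2},
\tag{1.3}
$$

*where $\mathrm{const}>0$ depends only on $d$ and $qm^*$.*

*Moreover, there is $c_0=c_0(d)>0$ such that for weak disorder, $\sigma\le c_0qm^*$, one can take $\mathrm{const}=c_0(qm^*)^2$. In this case the upper limit is almost surely a limit.*

**Remark 1:** This is Theorem 1 of [Kü], with $\delta_0=1$ and for any sequence of cubes. The dependence of the constant is not specified there. The ratio $qm^*/\sigma$ compares the cost $q(m^*)^2$ of a broken bond with the field energy $m^*\sigma$ of a spin. The proof in [Kü] also needs the fields to be at most of order $qm^*$; see (5.6) there.

We show in the Appendix that (1.3) is false if the constant and the bound on $\delta$ are both independent of $qm^*$. If the bound on $\delta$ may depend on $qm^*$, one can take $\mathrm{const}=1$. Thus the statement is covered whichever of the two is allowed to depend on the parameters. We do not treat the second theorem of [Kü], which concerns the Gibbsianness of the auxiliary Ising measure.

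**Remark 2:** A bound in each fixed volume does not imply (1.3), because the upper limit stands inside the probability. For Ising spins, monotonicity in the volume closes this gap. Here the boundary value $m^*$ is not maximal, so we prove convergence separately. This is the only step of the weak disorder proof that needs the smallness of $q(m^*)^{2/3}$, rather than just that of $q$.

Let us describe the method and its sources. Reversing both spins and fields inside a contour gains surface energy, at the price of a change in the free energy. This change has subgaussian increments as a function of the contour. These two observations are due to [DZ], and summing the increments over dyadic scales is the scheme of [FFS]. We add three things.

1. Two one-site estimates, of a standard kind, control the moduli $|m_x|$. They take the place of the whole reduction to Ising spins.

2. In [FFS] a contour is coarse-grained by a majority rule on fixed blocks, which calls for isoperimetric estimates in blocks (see [ABM] for details). We instead read off one site per block and average over the position of the blocks. Two first-moment bounds then suffice. Averaging over a grid is an old device, familiar from the deformation theorem of [FF].

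3. Convergence follows from the same Peierls estimate, combined with the cluster swapping of van den Berg [vdB] and Sheffield [Sh]. For the use of swapping with random fields see [AHP].

Chapter II contains the one-site estimates and Chapter III the multiscale bound. Chapter IV gives the Peierls argument in a fixed volume. Chapter V takes the limit and proves Theorem 1 for weak disorder. The Appendix treats $\sigma>c_0qm^*$ and proves the claims of Remark 1.

**Notation:** By translation we take $x_0=0$. We put

$$
\beta=q(m^*)^2,\qquad \lambda=qm^*/\sigma .
$$

Positive constants $c,C$ depend only on $d$ and may change from line to line. Throughout, $\delta_1$ is small and $\tau_0$ is large. Since $(m^*)^{4/3}\ge\tau_0/\delta_1$, it follows that $m^*$ is large and $q\le\delta_1$.

For $A\subset\mathbb Z^d$, $\partial A$ is the set of bonds with exactly one endpoint in $A$, and $W(A)$ is the set of all endpoints of these bonds. We write $m^A$ and $h^A$ for $m$ and $h$ with the signs reversed on $A$. Distances are taken in the $1$-norm, and connectedness refers to nearest neighbors. We drop the index $\Lambda$ when the volume is fixed.

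## II. Control of the moduli

The estimates of this chapter hold for deterministic fields, uniformly in $\Lambda$. The first is a maximum principle.

**Lemma 2.1:** *For all $h$ and $x$,*

$$
\mu^h(m_x^2)^{1/2}\le m^*+1+\|h\|_\infty .
\tag{2.1}
$$

*The same bound therefore holds for $|\partial F/\partial h_x|=|\mu^h(m_x)|$, $x\in\Lambda$.*

**Proof:** Let $M^2=\max_x\mu^h(m_x^2)$. We may assume $M>m^*$, so that the maximum is attained at some $x\in\Lambda$. Integration by parts in $m_x$ gives

$$
1=\frac{\mu^h(m_x^4)-(m^*)^2M^2}{2(m^*)^2}+q\sum_{y\sim x}\bigl(M^2-\mu^h(m_xm_y)\bigr)-h_x\mu^h(m_x).
$$

By Cauchy–Schwarz the middle sum is nonnegative and $\mu^h(m_x^4)\ge M^4$. Hence $1\ge M(M-m^*)-\|h\|_\infty M$. Divide by $M\ge1$. $\diamondsuit$

Next we show that a spin is rarely small, whatever its neighbors do. Put $b=m^*\sqrt{1-4dq}$. Then $0\le m^*-b\le4dqm^*\le m^*/4$.

**Lemma 2.2:** *For all $h$, all $t>0$ and all finite $T\subset\mathbb Z^d$,*

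$$
\mu^h\bigl[|m_x|\le b-t\text{ for all }x\in T\bigr]\le\bigl(10e^{-t^2/16}\bigr)^{|T|}.
\tag{2.2}
$$

*In particular,*

$$
\mu^h\bigl[|m_x|\le m^*/2\text{ for all }x\in T\bigr]\le p^{|T|},\qquad p:=10e^{-(m^*)^2/256}.
\tag{2.3}
$$

**Proof:** We may assume $T\subset\Lambda$. Given all other spins, $r=|m_x|$ has a density on $[0,\infty)$ proportional to

$$
\cosh(Hr)\,e^{-U(r)},\qquad U(r)=\frac{(r-b)^2(r+b)^2}{8(m^*)^2},\qquad H=h_x+q\sum_{y\sim x}m_y .
$$

On $[0,b]$ we have $\cosh(Hr)\le\cosh(Hb)$ and $U(r)\ge(r-b)^2/16$. On $[b,b+1]$ we have $\cosh(Hr)\ge\cosh(Hb)$ and $U(r)\le1$. The conditional probability of $r\le b-t$ is therefore at most

$$
e\int_t^\infty e^{-s^2/16}\,ds\le10e^{-t^2/16}.
$$

Apply this to the sites of $T$ one after the other. For (2.3) take $t=m^*/4$. $\diamondsuit$

The last estimate is not needed before Chapter V. Put $a=\delta_1^{1/4}q^{-1/2}$, and note that $a<m^*/2$. Call a site $x$ *irregular* for $m$ if $\bigl||m_x|-m^*\bigr|>a$.

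**Lemma 2.3:** *There is $\rho=\rho(\delta_1)$, tending to $0$ with $\delta_1$, such that for $\|h\|_\infty\le1$ and all finite $T$,*

$$
\mu^h[\text{all sites of }T\text{ are irregular}]\le\rho^{|T|}.
\tag{2.4}
$$

**Proof:** Again let $T\subset\Lambda$. We have $a\ge\delta_1^{-1/4}$ and $qm^*\le\delta_1^{3/2}q^{-1/2}\le\delta_1a$, so that $m^*-b\le a/2$. An irregular site thus satisfies one of

$$
|m_x|\le b-a/2,\qquad m_x>m^*+a,\qquad -m_x>m^*+a .
$$

One of these three conditions must hold throughout a set $T'\subset T$ with $|T'|\ge|T|/3$.

Fix $T'$. For the first condition, (2.2) bounds the probability by $(10e^{-a^2/64})^{|T'|}$. For the other two, Lemma 2.1 gives

$$
\mu^h\bigl(e^{\pm\sum_{x\in T'}m_x}\bigr)=e^{F(h\pm1_{T'})-F(h)}\le e^{(m^*+3)|T'|},
$$

so each has probability at most $e^{(3-a)|T'|}$. Now sum over the three conditions and the at most $2^{|T|}$ sets $T'$. $\diamondsuit$

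## III. Control of the disorder

An *animal* is a finite connected set of sites whose convex hull contains the origin. If $S$ is an animal, every point $y$ of its convex hull has $\|y\|_1<|S|$. Walking around a spanning tree shows that there are at most $(2s+1)^d(2d)^{2s}\le e^{Cs}$ animals with $s$ sites.

For $k\ge1$, let $\mathcal A_k$ be the family of finite sets $A\subset\mathbb Z^d$ such that $|\partial A|=k$ and $W(A)$ is contained in an animal with at most $12k$ sites. Given $\Lambda$ and $\eta$, call $k$ *bad* if

$$
F(\eta^A)-F(\eta)>\beta k/4\quad\text{for some }A\in\mathcal A_k .
$$

The result of this chapter is

**Proposition 3.1:** *If $\lambda\ge C$, then for every cube $\Lambda$ and every real $n>0$,*

$$
\mathbb P[\text{some }k\ge n\text{ is bad}]\le\exp(-c\lambda^2n^{1/4}).
\tag{3.1}
$$

We need two lemmas. The first is the increment bound of [DZ]. We prove it for our fields by the usual martingale argument (compare [Ko]).

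**Lemma 3.2:** *If $|A\triangle B|\le v$ and $t>0$, then*

$$
\mathbb P\bigl[F(\eta^A)-F(\eta^B)>t\bigr]\le\exp\Bigl(-\frac{c\,t^2}{(m^*\sigma)^2v}\Bigr).
\tag{3.2}
$$

**Proof:** Conditions (i) and (ii) give $\mathbb E\eta_0^{2j}\le2^{j+1}j!\,\sigma^{2j}$, and hence $\mathbb Ee^{s\eta_0}\le e^{2s^2\sigma^2}$. Let $g$ be $L$-Lipschitz on $[-1,1]$, and let $\eta_0'$ be an independent copy of $\eta_0$. Jensen's inequality and symmetry give

$$
\mathbb Ee^{s(g(\eta_0)-\mathbb Eg(\eta_0))}\le\mathbb E\cosh\bigl(s(g(\eta_0)-g(\eta_0'))\bigr)\le\mathbb E\cosh\bigl(sL(\eta_0-\eta_0')\bigr)\le e^{4s^2L^2\sigma^2}.
\tag{3.3}
$$

By (i), the difference in (3.2) has the law of $G=F(\eta^D)-F(\eta)$, where $D=A\triangle B$. Condition on the fields outside $D$. Then $G$ is an odd function of $(\eta_x)_{x\in D}$, so its conditional mean vanishes. By Lemma 2.1 it is Lipschitz in each variable, with $L=6m^*$. Integrating out these variables one at a time with (3.3) gives $\mathbb Ee^{sG}\le e^{4s^2L^2\sigma^2v}$. The exponential Chebyshev inequality concludes the proof. $\diamondsuit$

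The second lemma is the coarse-graining.

**Lemma 3.3:** *For all integers $k,\ell\ge1$ there is a map $A\mapsto A_\ell$ from $\mathcal A_k$ to the finite subsets of $\mathbb Z^d$ such that*

*(a) $A_1=A$, and $A_\ell=\emptyset$ if $\ell^{d-1}>2k$;*

*(b) $|A\triangle A_\ell|\le2\ell k$;*

*(c) the map takes at most $\exp(Ck\ell^{-3/2})$ values.*

*In particular $|\mathcal A_k|\le e^{Ck}$.*

**Proof:** Let $Q=\{0,\dots,\ell-1\}^d$ and $\theta=\ell^{1-d}$. For $w\in Q$ put

$$
A(w)=\bigcup_{z\in A\cap(w+\ell\mathbb Z^d)}(z+Q),
$$

$$
Y(w)=\bigl\{x:\ \{x,x+e_1\}\in\partial A,\ \ x_i\equiv w_i \bmod\ell\ \text{ for }i=2,\dots,d\bigr\}.
$$

A site $z\in w+\ell\mathbb Z^d$ belongs to $A$ exactly when the half-line $\{z,z+e_1,z+2e_1,\dots\}$ contains an odd number of points of $Y(w)$. So $w$ and $Y(w)$ determine $A(w)$, and $A(w)$ is empty if $Y(w)$ is.

Choose $w$ uniformly in $Q$. The mean of $|Y(w)|$ is at most $\theta k$. The mean of $|A\triangle A(w)|$ is

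$$
\ell^{-d}\sum_{v\in Q}\sum_{z\in\mathbb Z^d}|1_A(z+v)-1_A(z)|\le\ell k .
\tag{3.4}
$$

Indeed, a unit shift in direction $i$ changes $A$ at as many sites as $\partial A$ has bonds in that direction, and $v$ consists of fewer than $\ell$ unit shifts in each direction.

Hence some $w$ satisfies

$$
\frac{|Y(w)|}{\theta k}+\frac{|A\triangle A(w)|}{\ell k}\le2 .
$$

Fix such a $w$ and set $A_\ell=A(w)$. Then $|Y(w)|\le j:=\lfloor2\theta k\rfloor$, and (a) and (b) follow.

For (c) we may assume $j\ge1$. A nonempty $Y(w)$ lies in an animal with at most $12k$ sites. List its points in the order in which a walk around a spanning tree of the animal first visits them. Repeat the last point as needed to obtain exactly $j$ terms $y_1,\dots,y_j$. Then the vector

$$
(y_1,\,y_2-y_1,\,\dots,\,y_j-y_{j-1})\in\mathbb Z^{dj}
$$

has $1$-norm at most $36k$. The number of such vectors is at most

$$
e^{36k\theta}\Bigl(\sum_{t\in\mathbb Z}e^{-\theta|t|}\Bigr)^{dj}\le e^{36k\theta}(3/\theta)^{dj}.
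$$

Allow for the $\ell^d\le\ell^{dj}$ choices of $w$, and for the empty set. The map then takes at most $\exp(Ck\ell^{1-d}\log(2\ell))$ values. Since $d\ge3$, this proves (c). $\diamondsuit$

**Proof of Proposition 3.1:** Fix $k$, and let $\ell$ run over those of the numbers $1,2,4,\dots$ that satisfy $\ell^{d-1}\le2k$. By (a), for $A\in\mathcal A_k$,

$$
F(\eta^A)-F(\eta)=\sum_\ell\bigl(F(\eta^{A_\ell})-F(\eta^{A_{2\ell}})\bigr).
$$

We have $\sum_\ell\ell^{-1/4}<7$. So if $k$ is bad, then for some $A$ and $\ell$ the corresponding term exceeds $\beta k\ell^{-1/4}/28$.

For a given $\ell$ there are at most $\exp(Ck\ell^{-3/2})$ pairs $(A_\ell,A_{2\ell})$, and each satisfies $|A_\ell\triangle A_{2\ell}|\le6\ell k$. Since $\beta/(m^*\sigma)=\lambda$, Lemma 3.2 gives

$$
\mathbb P[k\text{ is bad}]\le\sum_\ell\exp\bigl((C-c\lambda^2)\,k\ell^{-3/2}\bigr).
$$

There are at most $2k$ terms, and $\ell\le\sqrt{2k}$ implies $k\ell^{-3/2}\ge k^{1/4}/2$. For large $\lambda$ the sum is thus at most $2k\exp(-c\lambda^2k^{1/4})$. Summing over $k\ge n$ gives (3.1). $\diamondsuit$

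## IV. The Peierls estimate

We now fix $\eta$. For a configuration $m$ let $D_m=\{x:m_x<0\}$, which is a subset of $\Lambda$. Call an animal *frustrated* for $m$ if at least one fifth of its sites belong to $W(D_m)$. Animals lying entirely in $W(D_m)$ would suffice for a fixed volume; the extra room is for Chapter V.

**Proposition 4.1:** *Let $n\ge1$. If no $k\ge n/10$ is bad, then*

$$
\mu^\eta[\text{there is a frustrated animal with at least }n\text{ sites}]\le e^{-c\beta n}.
\tag{4.1}
$$

*If no $k$ at all is bad and $0\in\Lambda$, then*

$$
\mu^\eta[m_0\le m^*/2]\le p+e^{-c\beta}.
\tag{4.2}
$$

We begin with the geometry. The parity argument in part (a) is standard; see [Ti].

**Lemma 4.2:** *Let $D$ be a subset of a cube $\Lambda$, and let $W_1,\dots,W_r$ be the connected components of $W(D)$.*

*(a) The bonds of $\partial D$ with endpoints in $W_i$ form the boundary of a set $A_i\subset\Lambda$, and $D=A_1\triangle\dots\triangle A_r$.*

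*(b) For every finite connected set $K$ there is a connected set $S\subset(K\setminus D)\cup W(D)$ whose convex hull contains $K$.*

**Proof:** (a) Denote the bonds in question by $\Gamma_i$. Each plaquette contains an even number of bonds of $\partial D$, and their endpoints form a connected set. So each plaquette contains an even number of bonds of $\Gamma_i$. The same then holds for every cycle, since cycles are sums of plaquettes modulo $2$.

Hence $\Gamma_i=\partial A_i$ for a set $A_i$ that is unique up to complementation. The complement of $\Lambda$ is connected and contains no bond of $\Gamma_i$, so we can take $A_i\subset\Lambda$. The finite sets $D$ and $A_1\triangle\dots\triangle A_r$ have the same boundary and therefore coincide.

(b) Start from $S=K$. For $i=1,\dots,r$ in turn, if $S$ meets $A_i$, replace it by $(S\setminus A_i)\cup W_i$.

The set stays connected, because each component of $S\setminus A_i$ contains a neighbor of $A_i$, and this neighbor lies in $W_i$. Its convex hull does not shrink, because $A_i$ lies in the convex hull of $W_i=W(A_i)$. Every site of $K\cap D$ is removed at some step, and only sites of $W(D)$ are added. $\diamondsuit$

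Next comes the joint flip.

**Lemma 4.3:** *For $A\subset\Lambda$ with $|\partial A|=k$,*

$$
\mu^\eta[m_xm_y\le0\text{ for all }xy\in\partial A]\le4^ke^{-\beta k/2}\,e^{F(\eta^A)-F(\eta)}.
\tag{4.3}
$$

**Proof:** On this event,

$$
E^\eta(m)=E^{\eta^A}(m^A)+2q\sum_{xy\in\partial A}|m_xm_y| .
$$

The substitution $m\mapsto m^A$ therefore bounds its probability by

$$
e^{F(\eta^A)-F(\eta)}\ \mu^{\eta^A}\Bigl(e^{-2q\sum_{xy\in\partial A}|m_xm_y|}\Bigr).
$$

Let $\nu$ be the number of sites $x\in W(A)$ with $|m_x|\le m^*/2$. These sites touch at most $2d\nu$ bonds, so

$$
2q\sum_{xy\in\partial A}|m_xm_y|\ge\beta k/2-d\beta\nu .
$$

Since $q$ is small and $m^*$ is large, $pe^{d\beta}\le1$. By (2.3),

$$
\mu^{\eta^A}(e^{d\beta\nu})\le\sum_{T\subset W(A)}(pe^{d\beta})^{|T|}\le2^{2k}.\qquad\diamondsuit
$$

**Proof of Proposition 4.1:** Let $S$ be a frustrated animal with $|S|\ge n$. Apply Lemma 4.2(a) to $D_m$, and let $A\subset\Lambda$ be the symmetric difference of those $A_i$ for which $W_i$ meets $S$. Put $k=|\partial A|$.

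Then $\partial A\subset\partial D_m$, so the event in (4.3) occurs. Moreover $|S|\le5|W(A)|\le10k$, and $S\cup W(A)$ is an animal with at most $12k$ sites. Thus $A\in\mathcal A_k$ and $k\ge n/10$. As no such $k$ is bad, the probability in (4.1) is at most

$$
\sum_{k\ge n/10}e^{Ck}\,4^k\,e^{-\beta k/4}\le e^{-c\beta n}.
$$

For (4.2), note that $m_0\le m^*/2$ implies $|m_0|\le m^*/2$ or $0\in D_m$. The first event has probability at most $p$. In the second case, Lemma 4.2(b) with $K=\{0\}$ yields an animal contained in $W(D_m)$, and (4.1) applies with $n=1$. $\diamondsuit$

## V. The infinite volume limit – Proof of phase transition

It remains to compare different volumes.

**Proposition 5.1:** *Let $0\in\Lambda\subsetneq\Lambda'$ be cubes, and let $n$ be the distance from $0$ to $\Lambda'\setminus\Lambda$. Suppose that no $k\ge n/10$ is bad for $\Lambda$ or for $\Lambda'$. Then for every Borel set $I\subset\mathbb R$,*

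$$
\bigl|\mu^\eta_\Lambda[m_0\in I]-\mu^\eta_{\Lambda'}[m_0\in I]\bigr|\le3e^{-n}.
\tag{5.1}
$$

**Proof:** Sample $m$ from $\mu^\eta_\Lambda$ and, independently, $m'$ from $\mu^\eta_{\Lambda'}$. Put $u=m-m'$ and $v=m+m'$. Given $m$ and $m'$, declare the bonds $xy$ *open* independently, with probabilities $1-e^{-q(u_xu_y)_+}$. Write $\mathbf P$ for the joint law and $K$ for the open cluster of the origin. Since $u$ vanishes outside $\Lambda'$, we have $K\subset\Lambda'$.

*Step 1: The left side of (5.1) is at most $\mathbf P[K\not\subset\Lambda]$.*

The density of $(m,m')$ is a product of one-site factors, which are the same for both copies on $\Lambda$, and of the bond factors

$$
e^{q(m_xm_y+m'_xm'_y)}=e^{\frac q2(v_xv_y+u_xu_y)} .
$$

Fix $K_0\subset\Lambda$ and exchange $m_x$ with $m'_x$ for $x\in K_0$. This preserves $v$ and reverses the sign of $u$ on $K_0$. So $u_xu_y$ changes only for $xy\in\partial K_0$, and there only in sign.

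On the event $K=K_0$ these bonds are closed. Including the probability of being closed, each has the weight $e^{\frac q2(v_xv_y-|u_xu_y|)}$, which the exchange preserves. Hence

$$
\mathbf P[m_0\in I,\ K=K_0]=\mathbf P[m'_0\in I,\ K=K_0].
$$

Summing over $K_0\subset\Lambda$ proves the claim.

*Step 2: $\mathbf P[K\not\subset\Lambda]\le3e^{-n}$.*

Suppose that $K\not\subset\Lambda$. Apply Lemma 4.2(b) to $K$ and $D=D_m\triangle D_{m'}$. This gives an animal $S\subset(K\setminus D)\cup W(D)$ with $s\ge n$ sites. Call a bond $xy$ *weak* if $qu_xu_y\le4qa^2=4\sqrt{\delta_1}$. We claim that every $x\in S$ has one of the following properties:

1. $x\in W(D_m)$;
2. $x\in W(D_{m'})$;
3. $x$ is within distance $1$ of a site that is irregular for $m$;
4. $x$ is within distance $1$ of a site that is irregular for $m'$;
5. $x$ is an endpoint of a weak open bond.

Indeed, $W(D)\subset W(D_m)\cup W(D_{m'})$. So if 1 and 2 fail, then $x\in K$, and neither $x$ nor any of its neighbors lies in $D$. Since $K\ne\{0\}$, there is an open bond $xy$. At each of its endpoints $m$ and $m'$ have the same sign. If 3 and 4 fail as well, then $|u_x|,|u_y|\le2a$, and the bond is weak.

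One of the five properties thus holds at $s/5$ or more sites of $S$. If it is 1 or 2, then $S$ is frustrated for $m$ or for $m'$. By (4.1), such an animal exists with probability at most $2e^{-c\beta n}\le2e^{-n}$.

For the other properties, fix $S$. Property 3 or 4 requires at least $s/(10d+5)$ irregular sites among the at most $(2d+1)s$ sites within distance $1$ of $S$. Property 5 requires at least $s/10$ weak open bonds among the at most $2ds$ bonds meeting $S$. Given $m$ and $m'$, a weak bond is open with probability at most $4\sqrt{\delta_1}$. Using Lemma 2.3 and summing over animals, we bound the total contribution of these three properties by

$$
\sum_{s\ge n}e^{Cs}\Bigl(2\rho^{s/(10d+5)}+(4\sqrt{\delta_1})^{s/10}\Bigr).
$$

This is at most $e^{-n}$ when $\delta_1$ is small. $\diamondsuit$

**Proof of Theorem 1 for weak disorder:** Choose $c_0$ smaller than the constant $c$ in (3.1), and so small that $\sigma\le c_0qm^*$ implies the hypothesis of Proposition 3.1. We may assume that the cubes $\Lambda_N$ are distinct and contain $0$. Put $X_N=\mu^\eta_{\Lambda_N}[m_0\le m^*/2]$, and let $n_N$ be the distance from $0$ to $\Lambda_{N+1}\setminus\Lambda_N$.

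The sets $\Lambda_{N+1}\setminus\Lambda_N$ are disjoint. Hence for every $\kappa>0$,

$$
\sum_Ne^{-\kappa n_N^{1/4}}\le\sum_{x\in\mathbb Z^d}e^{-\kappa\|x\|_1^{1/4}}<\infty .
$$

By (3.1) and the Borel–Cantelli lemma, almost surely Proposition 5.1 applies to $(\Lambda_N,\Lambda_{N+1})$ for all large $N$. Then $\sum_N|X_{N+1}-X_N|<\infty$, so $X_N$ converges almost surely.

Take $\tau_0$ so large that the right side of (4.2) is at most $\gamma/2$. Fatou's lemma, (4.2) and (3.1) give

$$
\mathbb P\bigl[\lim_NX_N\ge\gamma\bigr]\le\liminf_N\mathbb P[X_N>\gamma/2]\le\sup_\Lambda\mathbb P[\text{some }k\text{ is bad for }\Lambda]\le e^{-c_0\lambda^2}.
\tag{5.2}
$$

This is (1.3) with $\mathrm{const}=c_0(qm^*)^2$. $\diamondsuit$

## Appendix

We collect here what concerns only the constant in (1.3). Put $\sigma_0=c_0qm^*$ and $B_r=\{-r,\dots,r\}^d$.

For $\sigma>\sigma_0$, the bound (1.3) asserts no more than that its left side stays away from $1$. This follows from a local estimate.

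**Lemma A.1:** *There is $R=R(d)$ such that, for $\delta_1$ small and $\tau_0$ large depending on $d$ and $\gamma$, the following holds. If $\Lambda\supset B_R$, $\|h\|_\infty\le1$ and $h_x\ge\sigma_0$ on $B_R$, then $\mu^h_\Lambda[m_0\le m^*/2]\le\gamma/2$.*

**Proof:** Let $\epsilon=c_0/16$, and choose $R$ with $(1+\epsilon)^R>|B_R|$. Suppose that $m_0\le m^*/2$ and that no site of $B_R$ is irregular. Then $m^*/2<|m_x|<2m^*$ on $B_R$, and $m_0<0$.

Put $J_r=D_m\cap B_r$. By the choice of $R$, there is $r<R$ with $|J_{r+1}\setminus J_r|\le\epsilon|J_r|$. A bond $xy\in\partial J_r$ with $m_xm_y>0$ must end in $J_{r+1}\setminus J_r$, and each site of this set has at most one neighbor in $B_r$. Hence

$$
E^h(m)-E^h(m^{J_r})\ge\sigma_0m^*|J_r|-8\beta\epsilon|J_r|\ge c_0\beta/2 .
$$

For a fixed set $J\subset B_R$, the event $E^h(m)-E^h(m^J)\ge c_0\beta/2$ has probability at most $e^{-c_0\beta/2}$. Therefore

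$$
\mu^h_\Lambda[m_0\le m^*/2]\le|B_R|\,\rho+2^{|B_R|}e^{-c_0\beta/2}\le\gamma/2.\qquad\diamondsuit
$$

**Proof of Theorem 1 for $\sigma>\sigma_0$:** If (ii) also holds with $\sigma_0$ in place of $\sigma$, then (5.2) for $\sigma_0$ implies (1.3) with $\mathrm{const}=c_0(qm^*)^2$.

Otherwise $\mathbb P[\eta_0\ge t]>e^{-t^2/2\sigma_0^2}$ for some $t>0$. Conditions (i) and (iii) force $\sigma_0\le t\le1$. So $\eta_x\ge\sigma_0$ throughout $B_R$ with probability at least $\omega=e^{-|B_R|/2\sigma_0^2}$. By Lemma A.1, the left side of (1.3) is at most

$$
1-\omega\le e^{-\omega\sigma_0^2/\sigma^2}.\qquad\diamondsuit
$$

Finally we prove the two claims of Remark 1.

**Lemma A.2:** *(a) If $\delta\le c\min\{qm^*,(qm^*)^9\}$, then Theorem 1 holds with $\mathrm{const}=1$.*

*(b) Let $\gamma<1$. No choice of positive $\delta_0,\delta_1,\tau_0$ and $\mathrm{const}$ independent of $q$, $m^*$ and the law of $\eta$ makes (1.3) true for all $\delta\le\delta_0$ and all small $\sigma$.*

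**Proof:** (a) By (i) and (iii), condition (ii) always holds with $\delta$ in place of $\sigma$. We may therefore assume $\sigma\le\delta\le\sigma_0$.

Lemma 3.3 with $\ell=2k$ shows that $|A|\le4k^2$ for $A\in\mathcal A_k$. By Lemma 2.1, $F(\eta^A)-F(\eta)\le24m^*\delta k^2$. So no $k<qm^*/(96\delta)$ is bad. Using (3.1) with $n=qm^*/(96\delta)$, we improve (5.2) to

$$
\exp\bigl(-c(qm^*)^{9/4}\delta^{-1/4}\sigma^{-2}\bigr)\le e^{-1/\sigma^2}.
$$

(b) Let $\eta_x=\pm\delta$ with equal probabilities. Take $\sigma=\delta\le\min\{\delta_0,1\}$ so small that $e^{-\mathrm{const}/\sigma^2}<1/2$. Put $q=\tau_0/(m^*)^2$ and let $m^*\to\infty$, so that $q(m^*)^{2/3}\to0$.

Suppose that $\eta_0=-\delta$, and put $H=\eta_0+q\sum_{y\sim0}m_y$. Lemma 2.1 and Markov's inequality give $\mu^\eta_\Lambda[H>-\delta/2]\le12dqm^*/\delta$, which tends to $0$. When $H\le-\delta/2$, the reflection $m_0\mapsto-m_0$ shows that $m_0>m^*/2$ has probability at most $e^{-\delta m^*/2}$ given the other spins.

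Thus $\mu^\eta_\Lambda[m_0\le m^*/2]\to1$, uniformly in $\Lambda\ni0$ and in the other fields. For large $m^*$ the left side of (1.3) is then at least $1/2$. $\diamondsuit$
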